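\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Strichartz estimates for indefinite time-dependent dispersion]{Strichartz estimates for degenerate and indefinite time-dependent dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a(t)$ be a real symmetric $d\times d$ matrix with polynomial entries, and let $u$ solve $i\partial_tu+\frac12\sum a_{jl}(t)\partial_j\partial_lu=0$. We prove that
$$\Big(\int_\R\|u(t)\|_{L^r(\R^d)}^q\,|\det a(t)|^{1/d}\,dt\Big)^{1/q}\le C\|u(0)\|_{L^2(\R^d)}$$
for every Schr\"odinger admissible pair, the endpoint included, with $C$ depending only on $d$, $q$ and the degree. No sign or nondegeneracy condition is imposed, and the weight is the largest possible. The estimate holds locally in time for every analytic quadratic Hamiltonian. For smooth ones it holds once $1/d$ is replaced by $1/d+\varepsilon$, and it can fail otherwise. These results follow from a version of the Keel--Tao theorem that allows conjugate points, which we remove by a random selection of times.
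\end{abstract}

\maketitle

\section{Introduction}

Let $a(t)$ be a real symmetric $d\times d$ matrix depending continuously on $t$ in an interval $I\ni0$, and let $u$ solve
\begin{equation}\label{eq:pde}
i\partial_tu+\frac12\sum_{j,l=1}^da_{jl}(t)\,\partial_j\partial_lu=0,\qquad u(0)=f\in L^2(\R^d).
\end{equation}
The problem is to decide which Borel measures $\mu$ on $I$ satisfy
\begin{equation}\label{eq:str}
\Big(\int_I\|u(t)\|_{L^r(\R^d)}^q\,d\mu(t)\Big)^{1/q}\le C\|f\|_{L^2(\R^d)}
\end{equation}
for all $f$. For $k>0$, we call the pair $(q,r)$ \emph{$k$-admissible} if
$$2\le q<\infty,\quad 2\le r\le\infty,\quad \frac2q+\frac kr=\frac k2,\quad (q,r)\ne(2,\infty).$$
The classical case is $k=d$, and there the natural candidate for $\mu$ is
$$d\mu_a=|\det a(t)|^{1/d}\,dt.$$
This measure is unchanged by reparametrizations of time and by unimodular linear changes of the space variable. It plays the part that affine arclength plays in Fourier restriction to curves.

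For constant invertible $a$, the estimate \eqref{eq:str} is due to Strichartz \cite{Str}, Ginibre and Velo \cite{GV}, and Keel and Tao \cite{KT}. The signature of $a$ is irrelevant there, see Ghidaglia and Saut \cite{GS}. Federico and Ruzhansky \cite{FR} obtained \eqref{eq:str} with $\mu=\mu_a$ when $a(t)$ is a scalar with finitely many zeros. Their change of variables also accommodates infinitely many zeros, at the price of an extra factor that is summable over the intervals between them. Scalar coefficients that change sign arise in dispersion management, see Murphy and Zheng \cite{MZ}. Time-dependent quadratic Hamiltonians that split into one-dimensional ones were treated by Suazo \cite{Su} and Kawamoto \cite{Ka}. Buseghin and Garofalo \cite{BG} treated semidefinite operators with a linear drift. As far as we know, the case of a general indefinite matrix $a(t)$ has remained open.

The difficulty can be read off from the dispersive estimate. The propagator of \eqref{eq:pde} from time $s$ to time $t$ has $L^1\to L^\infty$ norm $(2\pi)^{-d/2}|D(s,t)|^{-1/2}$, where
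\begin{equation}\label{eq:Dmodel}
D(s,t)=\det\int_s^ta(\tau)\,d\tau .
\end{equation}
If $a\ge0$, Minkowski's determinant inequality gives $|D(s,t)|\ge\mu_a([s,t])^d$, and the Keel--Tao theorem applies after a change of time. If $a$ is indefinite, $D$ may vanish off the diagonal. We then say that $s$ and $t$ are \emph{conjugate}. For example,
$$a(t)=\begin{pmatrix}1&t\\ t&t^2-1\end{pmatrix}\quad\text{has}\quad \det a=-1,\qquad D(s,t)=(t-s)^2\Big(\frac{(t-s)^2}{12}-1\Big),$$
so no finite partition of $\R$ into intervals separates the conjugate pairs.

Conjugate pairs can also fill an open set. Take $d=4$ and let $a(t)$ be the derivative of $\left(\begin{smallmatrix}0&R(t)\\R(t)^T&0\end{smallmatrix}\right)$. Here $R(t)$ is a smooth curve of $2\times2$ matrices that runs at unit angular speed through rotations on one interval and through reflections on another. Then $|\det a|=1$ on both intervals, yet every time in the first is conjugate to every time in the second.

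Our main result is that conjugate points do no harm.

\begin{thm}\label{thm:poly}
Let $d\ge1$ and $I=\R$, and let the entries of $a$ be polynomials of degree at most $N$. Then \eqref{eq:str} holds with $\mu=\mu_a$ for every $d$-admissible pair $(q,r)$. The constant depends only on $d$, $N$ and $q$.
\end{thm}

Locally in time we can allow quadratic potentials, magnetic fields and drifts. Let $H(t,x,\xi)$ be a real quadratic form in $(x,\xi)$ and let $H^w(t)$ be its Weyl quantization.

\begin{thm}\label{thm:smooth}
Let $I$ be compact and let the coefficients of $H$ be $C^\infty$ on $I$. Let $u$ solve $i\partial_tu=H^w(t)u$ with $u(0)=f$, and put $a(t)=\partial_\xi^2H(t)$. Let $(q,r)$ be $d$-admissible. Then \eqref{eq:str} holds in each of the following cases:

(i) $\mu=\mu_a$ and the coefficients are real analytic near $I$;

(ii) $d\mu=|\det a(t)|^{1/d+\varepsilon}\,dt$ with $\varepsilon>0$;

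(iii) $\mu=\mu_a$, with $q$ replaced in \eqref{eq:str} by any $\tilde q\in[1,q)$.
\end{thm}

Theorem \ref{thm:poly} and case $(i)$ are instances of an abstract statement. Let $U(t)$, $t\in I$, be a strongly continuous family of contractions on $L^2(\R^d)$. Let $D$ be a real function on $I\times I$ such that
\begin{equation}\label{eq:sym}
D(t,t)=0,\qquad D(s,t)=\pm D(t,s)\quad\text{(with a fixed sign)},
\end{equation}
and
\begin{equation}\label{eq:disp}
\|U(t)U(s)^*\|_{L^1\to L^\infty}\le|D(s,t)|^{-1/2}\qquad\text{whenever }D(s,t)\ne0.
\end{equation}
For a bounded interval $J\subset I$ put
$$M(J)=\sup_{s,t\in J}|D(s,t)|.$$

\begin{thm}\label{thm:abstract}
Assume \eqref{eq:sym} and \eqref{eq:disp}. Suppose that either $I=\R$ and $D$ is a polynomial of degree at most $N$, or $I$ is compact and $D$ is real analytic near $I\times I$. Let $k>0$ and let $\mu$ satisfy
\begin{equation}\label{eq:test}
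\mu(J)^k\le M(J)\qquad\text{for every compact interval }J\subset I.
\end{equation}
Then \eqref{eq:str} holds for $u(t)=U(t)f$ and every $k$-admissible pair. In the polynomial case the constant depends only on $N$, $k$ and $q$.
\end{thm}

Thus it is enough that \emph{one} pair of times in each interval disperse. Condition \eqref{eq:test} is an analogue of Oberlin's affine condition \cite{Ob} and of Gressman's nonconcentration inequalities \cite{Gr}. The next result shows that the hypotheses are sharp.

\begin{pro}\label{pro:sharp}
Let $u$ solve \eqref{eq:pde} with $a$ continuous, and let $D$ be given by \eqref{eq:Dmodel}.

(i) If \eqref{eq:str} holds for some $d$-admissible pair, then $\mu\le C\mu_a$.

(ii) Suppose that $d\le2$ or that $a\ge0$. If \eqref{eq:str} holds for some $k$-admissible pair, then a positive multiple of $\mu$ satisfies \eqref{eq:test}.

(iii) Let $I=[0,1]$ and $a=\phi'\,\mathrm{Id}$ with $\phi(t)=e^{-1/t}\sin(t^{-2})$. Then \eqref{eq:str} fails with $\mu=\mu_a$ for every $d$-admissible pair.
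\end{pro}

For polynomial $a$, this determines all measures satisfying \eqref{eq:str} when $k=d$, in every dimension. It does so for every $k$ when $d\le2$ or $a\ge0$. We do not claim that \eqref{eq:test} is necessary in the remaining cases, and Theorem \ref{thm:abstract} says nothing when $D\equiv0$. The retarded inhomogeneous estimates follow from ours by the Christ--Kiselev lemma \cite{CK}, except at the double endpoint, which we do not treat.

The proofs use the fact that the $q$-th power of the left side of \eqref{eq:str} is additive in time. It therefore suffices to bound it on a random set that contains each time with probability bounded below. The first lemma supplies such sets. For a polynomial $P$, let $P^*$ denote the sum of the absolute values of its terms.

\begin{lem}\label{lem:select}
Let $\Omega\subset\R$ be a Borel set. For $s\in\Omega$ let $p_s$ be a polynomial of degree at most $N$ whose coefficients are Borel functions of $s$. There is a random Borel set $E\subset\Omega$ with $\mathbb P(s\in E)\ge c_N>0$ for every $s\in\Omega$, such that any two distinct points $s,t\in E$ satisfy
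$$|p_s(t-s)|\ge\tfrac12\,p_s^*(t-s)\qquad\text{or}\qquad|p_t(s-t)|\ge\tfrac12\,p_t^*(s-t).$$
\end{lem}

The second lemma is a geometric inequality for $D$. It is comparable to the inequality of Dendrinos and Wright \cite{DW} for polynomial curves. Theirs holds on finitely many intervals, which the first example above rules out here.

\begin{lem}\label{lem:blocks}
Let $D$ be as in Theorem \ref{thm:abstract}. Up to finitely many points, $I$ is covered by at most $C$ sets, each of which is a disjoint union of bounded, possibly empty, intervals $I_\nu$, $\nu\in\Z$, with the following properties.

(a) Each $I_\nu$ contains a random Borel set $E$ with $\mathbb P(s\in E)\ge c$ for all $s\in I_\nu$, such that
$$|D(s,t)|\ge c\,M([s,t])\qquad\text{for all }s<t\text{ in }E.$$

(b) If $\nu\ne\nu'$, $s\in I_\nu$ and $t\in I_{\nu'}$, then
$$|D(s,t)|\ge c\,2^{|\nu-\nu'|/2}M(I_\nu)^{1/2}M(I_{\nu'})^{1/2}.$$
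In the polynomial case $c$ and $C$ depend only on $N$.
\end{lem}

Part $(a)$ lets us apply the Keel--Tao theorem on each $I_\nu$, and part $(b)$ makes the resulting pieces almost orthogonal. Both lemmas rest on the familiar observation that a single monomial dominates a polynomial at most dyadic scales, see Phong and Stein \cite{PS} and Carbery, Ricci and Wright \cite{CRW}. For smooth coefficients we follow the damping scheme of Sj\"olin \cite{Sj}, in the form given by Chen, Fan and Wang \cite{CFW}: a dyadic level set of the weight is covered by few intervals, a uniform estimate is proved on each, and the extra power $\varepsilon$ pays for their number. The function in Proposition \ref{pro:sharp}$(iii)$ is of the type introduced by Sj\"olin.

Sections \ref{sec:select} and \ref{sec:blocks} contain the proofs of Lemmas \ref{lem:select} and \ref{lem:blocks}. Theorem \ref{thm:abstract} is proved in Section \ref{sec:abstract}. Section \ref{sec:apply} deduces Theorems \ref{thm:poly} and \ref{thm:smooth}, in a form that also covers $\det a\equiv0$. Section \ref{sec:sharp} proves Proposition \ref{pro:sharp}, and two facts about power series are checked in Section \ref{sec:appendix}. The letters $c$ and $C$ stand for positive constants, which need not be the same at each occurrence. When $D$ is smooth we write
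$$c_j(s)=\frac1{j!}\,\partial_t^jD(s,t)\big|_{t=s}.$$

\section{Proof of Lemma \ref{lem:select}}\label{sec:select}

Let $P$ be a polynomial of degree at most $N$ in one or two variables, and put
$$L=3\cdot2^N(N+1)^2.$$
A \emph{dyadic box} is a set defined by inequalities $2^{\nu_i}\le|x_i|<2^{\nu_i+1}$, one for each variable, with $\nu_i\in\Z$. We call the box \emph{tied} for $P$ if, at its corner $(2^{\nu_i})$, two different nonzero terms of $P$ have absolute values whose ratio lies in $[L^{-1},L]$. Then
\begin{equation}\label{eq:untied}
|P|\ge\tfrac12P^*\qquad\text{on every box that is not tied}.
\end{equation}
Indeed, the absolute value of each term on the box is between $1$ and $2^N$ times its value at the corner. So on a box that is not tied, one term is at least $3(N+1)^2$ times as large as each of the others. It is then at least three times the sum of their absolute values, which gives \eqref{eq:untied}.

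For $s\in\Omega$, let $\mathcal B(s)$ be the set of $\ell\in\Z$ such that $\{2^\ell\le|h|<2^{\ell+1}\}$ is tied for $p_s$. A tie between the terms of degrees $i\ne j$ is an inequality of the form $|(i-j)\ell+\gamma|\le\log_2L$. Hence
$$\#\mathcal B(s)\le K:=(N+1)^2(2\log_2L+1).$$
For each $\ell$, the set $\{s:\ell\in\mathcal B(s)\}$ is Borel.

Let $\omega_\ell$, $\ell\in\Z$, be independent and uniformly distributed in $\Z/3\Z$. Define
$$E=\big\{s\in\Omega:\ \lfloor2^{-\ell}s\rfloor\equiv\omega_\ell\pmod3\ \text{ for all }\ell\in\mathcal B(s)\big\}.$$
The event $s\in E$ is jointly measurable in $(\omega,s)$ and has probability at least $3^{-K}$.

Let $s,t\in E$ be distinct, and choose $\ell$ with $2^\ell\le|t-s|<2^{\ell+1}$. The integers $\lfloor2^{-\ell}s\rfloor$ and $\lfloor2^{-\ell}t\rfloor$ differ by $1$ or $2$, so they cannot both be congruent to $\omega_\ell$. Therefore $\ell\notin\mathcal B(s)$ or $\ell\notin\mathcal B(t)$. The lemma now follows from \eqref{eq:untied}.

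\section{Proof of Lemma \ref{lem:blocks}}\label{sec:blocks}

We first isolate the properties of $D$ that will be used. Let $\Omega\subset I$ be an open interval with a distinguished finite endpoint $b$. Its \emph{blocks} are the intervals
$$I_\nu=\{t\in\Omega:2^\nu\le|t-b|<2^{\nu+1}\},\qquad\nu\in\Z.$$
For $s,t\in\Omega$ write $x=|s-b|$ and $y=|t-b|$, and put
$$p_s(h)=\sum_{j\le N}c_j(s)h^j.$$

\begin{defi}
The interval $\Omega$ is \emph{regular}, with parameters $N$ and $\Lambda$, if the following two conditions hold.

(R1) There is a polynomial $P(x,y)=\sum_{i+j\le N}f_{ij}x^iy^j$ with $P(x,x)\equiv0$ and $|f_{ij}|=|f_{ji}|$, such that
$$|D(s,t)-P(x,y)|\le\tfrac14P^*(x,y)\qquad\text{for all }s,t\in\Omega.$$

(R2) Whenever $s$ and $t$ lie in the same block,
$$|D(s,t)-p_s(t-s)|\le\tfrac14p_s^*(t-s),\qquad|c_j(t)|\le\Lambda|c_j(s)|\quad(j\le N).$$
\end{defi}

Suppose that $D$ is a polynomial of degree at most $N$. Let $Z$ consist of $0$ and the real parts of the complex zeros of those $c_j$ that do not vanish identically. Then $\#Z\le N^2+1$. Cut $\R$ at the points of $Z$ and at the midpoints between consecutive points of $Z$. Each resulting open interval $\Omega$ has an endpoint $b\in Z$ with $\operatorname{dist}(t,Z)=|t-b|$ on $\Omega$.

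Take $P(x,y)=D(b\pm x,b\pm y)$, with the sign for which these points lie on the side of $\Omega$. By \eqref{eq:sym} this polynomial has the required symmetries, and both approximation errors in the definition are zero. If $s,t$ lie in the same block and $z$ is a zero of some $c_j\not\equiv0$, then
$$|t-s|\le|s-b|\le|s-z|,$$
so $|t-z|\le2|s-z|$. Thus $\Omega$ is regular with $\Lambda=2^N$.

If $D$ is analytic, then every $b\in I$ has regular one-sided neighborhoods in $I$, as we verify in Section \ref{sec:appendix}. By compactness, finitely many of these cover all but finitely many points of $I$.

In both cases it remains to treat a single regular interval $\Omega$. We show that its blocks satisfy $(a)$, and that they can be sorted into boundedly many classes satisfying $(b)$. All constants will depend only on $N$ and $\Lambda$.

\emph{Proof of (a).} Apply Lemma \ref{lem:select} to the polynomials $p_s$, $s\in I_\nu$. Let $s,t\in E$ be distinct, and let $J$ be the closed interval between them. Since $|D|$ is symmetric, we may label the two points so that $|p_s(t-s)|\ge\frac12p_s^*(t-s)$. By (R2),
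$$|D(s,t)|\ge\tfrac14p_s^*(t-s).$$
For $s',t'\in J$, (R2) also gives
$$|D(s',t')|\le\tfrac54p_{s'}^*(t'-s')\le\tfrac54\Lambda\,p_s^*(t-s).$$
Hence $|D(s,t)|\ge M(J)/(5\Lambda)$.

\emph{Proof of (b).} If $P=0$, then $D=0$ on $\Omega\times\Omega$ and there is nothing to prove. Otherwise, the box with indices $(\nu,\nu')$ is tied for $P$ exactly when
\begin{equation}\label{eq:tie}
\Big|(i-i')\nu+(j-j')\nu'+\log_2\big|f_{ij}/f_{i'j'}\big|\Big|\le\log_2L
\end{equation}
for two different nonzero coefficients $f_{ij}$ and $f_{i'j'}$.

If $j=j'$, then \eqref{eq:tie} confines $\nu$ to at most $2\log_2L+1$ values. If $i=i'$, it confines $\nu'$ in the same way. Call the integers that arise like this \emph{exceptional}. There are at most $C$ of them, and we give each one a class of its own.

If $i\ne i'$ and $j\ne j'$, then each value of either variable in \eqref{eq:tie} leaves at most $2\log_2L+1$ values for the other. Form a graph on the non-exceptional integers by joining distinct $\nu$ and $\nu'$ when the box $(\nu,\nu')$ or the box $(\nu',\nu)$ is tied. This graph has degree at most $C$, so the greedy algorithm colors it with at most $C+1$ colors.

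Next put $F_n=\max_{i+j=n}|f_{ij}|$. For each $\nu$ choose $n(\nu)\le N$ that maximizes $F_n2^{n\nu}$. We place two non-exceptional integers in the same class when they have the same color and the same value of $n(\nu)$.

Let $\nu<\nu'$ belong to one class, and let $n=n(\nu)=n(\nu')$. Then $F_n>0$, and $n\ge1$ because $f_{00}=0$. By (R1) and the choice of $n$,
\begin{equation}\label{eq:Mupper}
M(I_\nu)\le CF_n2^{n\nu},\qquad M(I_{\nu'})\le CF_n2^{n\nu'}.
\end{equation}
We claim that
\begin{equation}\label{eq:offcenter}
|f_{i,n-i}|\ge F_n/N\qquad\text{for some }i<n/2.
\end{equation}
Let $m=\max_{i<n/2}|f_{i,n-i}|$. By symmetry, $m$ also bounds the coefficients with $i>n/2$. Since $P(x,x)\equiv0$, the coefficients of degree $n$ sum to zero, so the middle one, if present, is at most $nm$ in absolute value. Thus $F_n\le Nm$, which is \eqref{eq:offcenter}.

Now let $s\in I_\nu$ and $t\in I_{\nu'}$. The box $(\nu,\nu')$ is not tied. So \eqref{eq:untied}, (R1) and \eqref{eq:offcenter} give
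$$|D(s,t)|\ge\tfrac14P^*(x,y)\ge\frac{F_n}{4N}\,2^{i\nu+(n-i)\nu'}\ge\frac{F_n}{4N}\,2^{n(\nu+\nu')/2}\,2^{(\nu'-\nu)/2},$$
where the last step uses $n/2-i\ge1/2$. Together with \eqref{eq:Mupper}, this proves $(b)$ and hence Lemma \ref{lem:blocks}.

\section{Proof of Theorem \ref{thm:abstract}}\label{sec:abstract}

We use the theorem of Keel and Tao \cite[Theorem~1.2]{KT} in the following form. Let $V(\sigma)$, $\sigma\in\R$, be a measurable family of contractions on $L^2(\R^d)$ with
$$\|V(\sigma)V(\sigma')^*\|_{L^1\to L^\infty}\le K|\sigma-\sigma'|^{-k/2}\qquad(\sigma\ne\sigma').$$
Then $\|V(\sigma)f\|_{L^q_\sigma L^r_x}\le C\|f\|_2$ for every $k$-admissible pair, with $C$ depending only on $k$, $q$ and $K$.

\begin{lem}\label{lem:KT}
Assume \eqref{eq:disp}. Let $\mu$ be a finite measure without atoms and let $\eta>0$. Let $E\subset I$ be a Borel set such that $|D(s,t)|\ge\eta\,\mu([s,t])^k$ for all $s<t$ in $E$. Then, for every $k$-admissible pair,
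$$\int_E\|U(t)f\|_r^q\,d\mu(t)\le C(k,q,\eta)\|f\|_2^q.$$
\end{lem}

\begin{proof}
For $0<\sigma<\mu(\R)$ let $t(\sigma)$ be the least $t$ with $\mu((-\infty,t])=\sigma$. The map $\sigma\mapsto t(\sigma)$ pushes Lebesgue measure forward to $\mu$, and $\mu([t(\sigma),t(\sigma')])=\sigma'-\sigma$ for $\sigma<\sigma'$. Put $V(\sigma)=U(t(\sigma))$ when $t(\sigma)$ is defined and lies in $E$, and $V(\sigma)=0$ otherwise. The Keel--Tao theorem applies to $V$ with $K=\eta^{-1/2}$.
\end{proof}

Let $\mu$ satisfy \eqref{eq:test}. Then $\mu$ is finite on bounded intervals, and it has no atoms because $D(t,t)=0$. So it suffices to prove \eqref{eq:str} on one of the sets $\bigcup_\nu I_\nu$ of Lemma \ref{lem:blocks}. We discard the intervals of measure zero.

\emph{A single interval.} Let $E\subset I_\nu$ be the random set of Lemma \ref{lem:blocks}$(a)$. By \eqref{eq:test}, every realization of $E$ satisfies the hypothesis of Lemma \ref{lem:KT} for the restriction of $\mu$ to $I_\nu$. Taking expectations and using Tonelli's theorem, we get
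\begin{equation}\label{eq:oneblock}
c\int_{I_\nu}\|U(t)f\|_r^q\,d\mu\le\mathbb E\int_E\|U(t)f\|_r^q\,d\mu\le C\|f\|_2^q.
\end{equation}

\emph{Summation.} We argue by duality. Let $G(t)$ be a bounded measurable function with values in $L^1\cap L^2$, supported on finitely many of the $I_\nu$. Put
$$h_\nu=\int_{I_\nu}U(t)^*G(t)\,d\mu(t),\qquad g_\nu=\Big(\int_{I_\nu}\|G(t)\|_{r'}^{q'}\,d\mu(t)\Big)^{1/q'}.$$
We must show that $\|\sum_\nu h_\nu\|_2\le C(\sum_\nu g_\nu^{q'})^{1/q'}$. By \eqref{eq:oneblock} we have $\|h_\nu\|_2\le Cg_\nu$.

Admissibility means that $\frac12-\frac1r=\frac2{kq}$. So interpolation between \eqref{eq:disp} and the $L^2$ bound gives
$$\|U(t)U(s)^*\|_{L^{r'}\to L^r}\le|D(s,t)|^{-2/(kq)}.$$
For $s\in I_\nu$ and $t\in I_{\nu'}$ with $\nu\ne\nu'$, Lemma \ref{lem:blocks}$(b)$ and \eqref{eq:test} bound the right side by
$$C\,2^{-|\nu-\nu'|/(kq)}\mu(I_\nu)^{-1/q}\mu(I_{\nu'})^{-1/q}.$$
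H\"older's inequality gives $\int_{I_\nu}\|G\|_{r'}\,d\mu\le\mu(I_\nu)^{1/q}g_\nu$. Therefore
$$|\langle h_\nu,h_{\nu'}\rangle|\le C\,2^{-|\nu-\nu'|/(kq)}g_\nu g_{\nu'}\qquad\text{for all }\nu,\nu'.$$
By Schur's test and the inequality $q'\le2$,
$$\Big\|\sum_\nu h_\nu\Big\|_2^2\le C\sum_\nu g_\nu^2\le C\Big(\sum_\nu g_\nu^{q'}\Big)^{2/q'}.$$
This proves Theorem \ref{thm:abstract}.

\section{Proof of Theorems \ref{thm:poly} and \ref{thm:smooth}}\label{sec:apply}

Let $S(t,s)$ be the Hamiltonian flow of $H$ from time $s$ to time $t$. Let $B(t,s)$ be the block of this symplectic matrix that sends the initial momentum to the final position, and put
$$D(s,t)=\det B(t,s).$$
Write $u(t)=U(t)f$. The propagator $U(t)U(s)^*$ is a metaplectic operator over $S(t,s)$. When $D(s,t)\ne0$, its kernel has constant modulus $(2\pi)^{-d/2}|D(s,t)|^{-1/2}$. See \cite[Chapter~4]{Fo} and \cite[Chapter~7]{dG}. Thus \eqref{eq:disp} holds.

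Since $S(s,t)=S(t,s)^{-1}$, we have $B(s,t)=-B(t,s)^T$. Also $B(s,s)=0$, so \eqref{eq:sym} holds. The function $D$ is smooth, or analytic, if the coefficients of $H$ are. Hamilton's equations give $B(t,s)=(t-s)a(s)+O(|t-s|^2)$, whence
\begin{equation}\label{eq:cd}
c_0=\dots=c_{d-1}=0,\qquad c_d=\det a.
\end{equation}
Equation \eqref{eq:pde} is the case $H=\frac12\,\xi\cdot a(t)\xi$, in which $D$ is given by \eqref{eq:Dmodel}.

By \eqref{eq:cd}, Theorems \ref{thm:poly} and \ref{thm:smooth} are the case $k=d$ of the following statement. Larger values of $k$ give nontrivial estimates when $\det a\equiv0$ but $D\not\equiv0$.

\begin{thm}\label{thm:general}
Assume \eqref{eq:sym} and \eqref{eq:disp}. Let $k$ be a positive integer, let $(q,r)$ be $k$-admissible, and let $u(t)=U(t)f$.

(i) If $D$ is as in Theorem \ref{thm:abstract}, then \eqref{eq:str} holds with $d\mu=|c_k|^{1/k}dt$. In the polynomial case the constant depends only on $N$, $k$ and $q$.

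(ii) Let $I$ be compact, let $D\in C^\infty(I\times I)$, and suppose that $c_j\equiv0$ for $j<k$. Then \eqref{eq:str} holds with $d\mu=|c_k|^{1/k+\varepsilon}dt$ for every $\varepsilon>0$. It also holds with $d\mu=|c_k|^{1/k}dt$ if $q$ is replaced by $\tilde q\in[1,q)$.
\end{thm}

\begin{proof}
$(i)$ For every compact interval $J\subset I$,
\begin{equation}\label{eq:markov}
|c_k(s)|\,|J|^k\le CM(J)\qquad(s\in J).
\end{equation}
If $D$ is a polynomial, this is Markov's inequality for $D(s,\cdot)$ on $J$, and $C$ depends only on $N$ and $k$. The analytic case is proved in Section \ref{sec:appendix}. By \eqref{eq:markov}, a constant multiple of $|c_k|^{1/k}dt$ satisfies \eqref{eq:test}, so Theorem \ref{thm:abstract} applies.

$(ii)$ By Taylor's formula, $D(s,t)=(t-s)^kF(s,t)$, where $F$ is smooth, $|F|$ is symmetric and $F(s,s)=c_k(s)$. Fix an integer $n>1/\varepsilon$. Let $p_s$ now denote the Taylor polynomial of degree $n-1$ of $h\mapsto F(s,s+h)$ at $h=0$. The sets
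$$\Omega_m=\{t\in I:2^{-m-1}<|c_k(t)|\le2^{-m}\}$$
are empty unless $m\ge m_0$, for some $m_0\in\Z$.

For $m\ge m_0$, divide $I$ into at most $C2^{m/n}$ intervals $J$ of length at most $\rho2^{-m/n}$. Here $\rho>0$ is independent of $m$ and so small that
$$|F(s,t)-p_s(t-s)|\le C|t-s|^n\le2^{-m-3}\qquad(s,t\in J).$$
Apply Lemma \ref{lem:select} on $\Omega_m\cap J$. On this set $p_s^*\ge|p_s(0)|>2^{-m-1}$. So any two distinct points of the random set $E$ satisfy $|F(s,t)|\ge2^{-m-2}-2^{-m-3}$, that is,
$$|D(s,t)|\ge\tfrac18\big(2^{-m/k}|t-s|\big)^k.$$
We apply Lemma \ref{lem:KT} to the measure $2^{-m/k}dt$ on $J$ and take expectations as in \eqref{eq:oneblock}. This yields
$$\int_{\Omega_m\cap J}\|u(t)\|_r^q\,2^{-m/k}\,dt\le C\|f\|_2^q,$$
with $C$ independent of $m$ and $J$. Summing over $J$ and $m$, we obtain
$$\int_I\|u(t)\|_r^q\,|c_k(t)|^{1/k+\varepsilon}\,dt\le C\sum_{m\ge m_0}2^{m/n-m\varepsilon}\|f\|_2^q\le C\|f\|_2^q.$$

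Finally, let $\tilde q<q$ and choose $\varepsilon>0$ so that $\beta=\frac1k-\frac{\varepsilon\tilde q}{q-\tilde q}$ is positive. By H\"older's inequality,
$$\int_I\|u\|_r^{\tilde q}\,|c_k|^{1/k}dt\le\Big(\int_I\|u\|_r^q\,|c_k|^{1/k+\varepsilon}dt\Big)^{\tilde q/q}\Big(\int_I|c_k|^\beta dt\Big)^{1-\tilde q/q},$$
and the last integral is finite.
\end{proof}

\section{Proof of Proposition \ref{pro:sharp}}\label{sec:sharp}

We test \eqref{eq:str} on Gaussians. Put $A(t)=\int_0^ta$, so that $\hat u(t,\xi)=e^{-\frac i2\xi\cdot A(t)\xi}\hat f(\xi)$. Suppose that \eqref{eq:str} holds for a $k$-admissible pair. Let $J\subset I$ be a compact interval, let $t_0\in J$, and write $B(t)=A(t)-A(t_0)$. We claim that, for every invertible real matrix $g$,
\begin{equation}\label{eq:gauss}
\sup_{t\in J}\|g^TB(t)g\|\le1\quad\Longrightarrow\quad\mu(J)^k\le C|\det g|^{-2}.
\end{equation}

To see this, take $\hat f(\xi)=\exp\big(\frac i2\xi\cdot A(t_0)\xi-\frac12|g^{-1}\xi|^2\big)$. Then $\|f\|_2=C|\det g|^{1/2}$. The substitution $\xi=g\zeta$ gives
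$$u(t,x)=|\det g|\,v_t(g^Tx),\qquad\hat v_t(\zeta)=\exp\Big(-\tfrac12\,\zeta\cdot\big(\mathrm{Id}+ig^TB(t)g\big)\zeta\Big).$$
For $t\in J$ these Gaussians lie in a fixed compact family, so $\|v_t\|_r\ge c$. Hence $\|u(t)\|_r\ge c|\det g|^{1-1/r}$, and \eqref{eq:str} implies $\mu(J)^{1/q}|\det g|^{1/2-1/r}\le C$. Since $\frac12-\frac1r=\frac2{kq}$, this is \eqref{eq:gauss}.

\emph{Part (i).} Let $\eta>0$, and let $J$ be so short that $\|a(t)-a(t_0)\|\le\eta$ on $J$. Write $|a|=(a^2)^{1/2}$. Then $\pm B(t)\le|J|\big(|a(t_0)|+\eta\,\mathrm{Id}\big)$ on $J$. Taking $g$ to be the inverse square root of the right side, we get
$$\mu(J)\le C|J|\det\big(|a(t_0)|+\eta\,\mathrm{Id}\big)^{1/d}.$$
Sum this over a fine partition of an arbitrary compact interval $K\subset I$. Letting the mesh and then $\eta$ tend to zero gives $\mu(K)\le C\mu_a(K)$. Thus $\mu\le C\mu_a$.

\emph{Part (ii).} If $a\ge0$ and $J=[t_0,t_1]$, then $0\le B(t)\le B(t_1)$ on $J$. Take $g=(B(t_1)+\eta\,\mathrm{Id})^{-1/2}$ in \eqref{eq:gauss} and let $\eta\to0$.

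For general $a$, fix any $M>M(J)$. If $d=1$, take $g=M^{-1/2}$. Let $d=2$, and let $R=\max_J\|B(t)\|$ be attained at $t_1$. If $R=0$, every $g$ is allowed in \eqref{eq:gauss}, so $\mu(J)=0$. Otherwise, after a rotation,
$$B(t_1)=\operatorname{diag}(\pm R,\beta),\qquad|\beta|\le M/R.$$
Write $B(t)=(b_{ij})$. In the identity
$$\det\big(B(t)-B(t_1)\big)=\det B(t)+\det B(t_1)\mp Rb_{22}-\beta b_{11},$$
all three determinants are at most $M$ in absolute value, and $|b_{11}|\le R$. It follows that $|b_{22}|\le4M/R$, and then $b_{12}^2\le|b_{11}b_{22}|+M\le5M$. So
$$g=\tfrac13\operatorname{diag}\big(R^{-1/2},(R/M)^{1/2}\big)$$
is allowed in \eqref{eq:gauss}, and $|\det g|^{-2}=81M$. In both dimensions we conclude by letting $M$ decrease to $M(J)$.

\emph{Part (iii).} Here $A=\phi\,\mathrm{Id}$ and $d\mu_a=|\phi'|\,dt$. On $J=[0,\delta]$ we have $|\phi|\le e^{-1/\delta}$. If \eqref{eq:str} held, then \eqref{eq:gauss} with $t_0=0$ and $g=e^{1/(2\delta)}\mathrm{Id}$ would give
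$$\int_0^\delta|\phi'|\,dt\le Ce^{-1/\delta}.$$
For $\delta\le1/2$ and $t\in[\delta-\delta^2,\delta]$ we have $e^{-1/t}\ge e^{-2}e^{-1/\delta}$, while $t^{-2}$ ranges over an interval of length at least $2/\delta$. So the left side is at least $c\,\delta^{-1}e^{-1/\delta}$ for small $\delta$, a contradiction.

\section{Appendix}\label{sec:appendix}

It remains to check, for analytic $D$, the existence of regular intervals and the inequality \eqref{eq:markov}. Both come from the following lemma.

\begin{lem}\label{lem:series}
Let $G(x,y)=\sum g_{ij}x^iy^j=\sum_jg_j(x)y^j$ be a convergent power series. For each sufficiently large $N$ there is a constant $C$ such that, near the origin,
\begin{align}
\Big|\sum_{i+j>N}g_{ij}x^iy^j\Big|&\le C(|x|+|y|)\sum_{i+j\le N}|g_{ij}x^iy^j|,\label{eq:tail1}\\
\Big|\sum_{j>N}g_j(x)y^j\Big|&\le C|y|\sum_{j\le N}|g_j(x)y^j|.\label{eq:tail2}
\end{align}
\end{lem}

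\begin{proof}
By Dickson's lemma, the set $\{(i,j):g_{ij}\ne0\}$ has finitely many minimal elements in the coordinatewise order. Let $N$ be at least $i+j$ for each of them. Assign every exponent to a minimal exponent below it. This writes each of the two tails as a finite sum of terms $x^iy^jR_{ij}(x,y)$, with $(i,j)$ minimal and $R_{ij}$ a convergent series.

For the first tail, $R_{ij}(0,0)=0$, which gives \eqref{eq:tail1}. For the second, $R_{ij}$ is divisible by $y$. Moreover, when $(i,j)$ is minimal, $g_j$ vanishes at $0$ to order exactly $i$, so $|x|^i\le C|g_j(x)|$ near $0$. This gives \eqref{eq:tail2}.
\end{proof}

Fix $b\in I$ and a large $N$. Apply \eqref{eq:tail1} to $D(b\pm x,b\pm y)$. Its Taylor polynomial $P$ of degree $N$ inherits the symmetries \eqref{eq:sym}, so (R1) holds on short intervals with endpoint $b$.

Next apply \eqref{eq:tail2} to $D(b+x,b+x+y)$. With $p_s(h)=\sum_{j\le N}c_j(s)h^j$, we get
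\begin{equation}\label{eq:approx}
|D(s,t)-p_s(t-s)|\le C|t-s|\,p_s^*(t-s)
\end{equation}
for all $s,t$ near $b$. This gives the first inequality in (R2). The second holds because, near $b$, each $c_j$ with $j\le N$ either vanishes identically or is comparable in absolute value to a power of $|s-b|$. So short intervals with endpoint $b$ are regular.

For \eqref{eq:markov}, take $N\ge k$. Let $J$ be an interval in a small neighborhood of $b$ and let $s\in J$. The set $J-s$ contains $[0,|J|/2]$ or $[-|J|/2,0]$. By the equivalence of norms on polynomials of degree at most $N$,
$$\sup_{t\in J}|p_s(t-s)|\ge c\,p_s^*(|J|).$$
If the neighborhood is small enough, \eqref{eq:approx} now gives
$$M(J)\ge c\,p_s^*(|J|)\ge c\,|c_k(s)|\,|J|^k.$$
By compactness of $I$, there is $\rho>0$ such that \eqref{eq:markov} holds whenever $|J|\le\rho$. A longer interval $J$ contains a subinterval of length $\rho$ through $s$, and $|J|\le|I|$. Hence \eqref{eq:markov} holds for all $J$.

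\begin{thebibliography}{99}

\bibitem{BG} F. Buseghin and N. Garofalo, \emph{Strichartz estimates for a class of Schr\"odinger equations with a drift}, arXiv:2503.12606.

\bibitem{CRW} A. Carbery, F. Ricci and J. Wright, \emph{Maximal functions and Hilbert transforms associated to polynomials}, Rev. Mat. Iberoamericana 14 (1998), 117--144.

\bibitem{CFW} X. Chen, D. Fan and L. Wang, \emph{Restriction of the Fourier transform to some oscillating curves}, arXiv:1701.00477.

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{dG} M. de Gosson, \emph{Symplectic Geometry and Quantum Mechanics}, Birkh\"auser, 2006.

\bibitem{DW} S. Dendrinos and J. Wright, \emph{Fourier restriction to polynomial curves I: a geometric inequality}, Amer. J. Math. 132 (2010), 1031--1076.

\bibitem{FR} S. Federico and M. Ruzhansky, \emph{Smoothing and Strichartz estimates for degenerate Schr\"odinger-type equations}, arXiv:2005.01622.

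\bibitem{Fo} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{GS} J.-M. Ghidaglia and J.-C. Saut, \emph{Nonelliptic Schr\"odinger equations}, J. Nonlinear Sci. 3 (1993), 169--195.

\bibitem{GV} J. Ginibre and G. Velo, \emph{Smoothing properties and retarded estimates for some dispersive evolution equations}, Comm. Math. Phys. 144 (1992), 163--188.

\bibitem{Gr} P. T. Gressman, \emph{Geometric averaging operators and nonconcentration inequalities}, Anal. PDE 15 (2022), 85--122.

\bibitem{Ka} M. Kawamoto, \emph{Strichartz estimates for Schr\"odinger operators with square potential with time-dependent coefficients}, arXiv:1805.07991.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{MZ} J. Murphy and J. Zheng, \emph{The double-endpoint Strichartz estimate for dispersion-managed Schr\"odinger equations}, arXiv:2611.26850.

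\bibitem{Ob} D. M. Oberlin, \emph{Affine dimension: measuring the vestiges of curvature}, Michigan Math. J. 51 (2003), 13--26.

\bibitem{PS} D. H. Phong and E. M. Stein, \emph{The Newton polyhedron and oscillatory integral operators}, Acta Math. 179 (1997), 105--152.

\bibitem{Sj} P. Sj\"olin, \emph{Fourier multipliers and estimates of the Fourier transform of measures carried by smooth curves in $\R^2$}, Studia Math. 51 (1974), 169--182.

\bibitem{Str} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. 44 (1977), 705--714.

\bibitem{Su} E. Suazo, \emph{On Schr\"odinger equation with time-dependent quadratic Hamiltonian in $\R^d$}, arXiv:0912.2113.

\end{thebibliography}

\end{document}
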